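\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Antishadowing in the rescaling model with exact DGLAP evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antishadowing in the rescaling model is determined from exact solutions of the DGLAP equations over the whole range $0<x<1$. For a wide class of inputs, at leading and next-to-leading order, valence quarks are enhanced on exactly one interval $0<x<x_V$, which ends below the valence peak and shrinks as the scale grows. For inputs falling at least as fast as $\sqrt{x}(1-x)^3$ they are depleted at all $x\geq0.1$, in every nucleus. Unequal rescaling of the ``$+$'' and ``$-$'' singlet components is shown to contradict positivity. A modified rescaling is constructed which keeps positivity and both sum rules exactly and can give antishadowing of $F_2$ at $x\sim0.1$.

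{\it Keywords:} Deep inelastic scattering; nuclear parton densities; antishadowing; DGLAP equations.
\end{abstract}

\section{Introduction}

It has been known since the measurement of the European Muon Collaboration (EMC)~\cite{EMC} that the structure function (SF) $F_2$ per nucleon depends on the nucleus. Relative to the deuteron it is suppressed at small $x$ (shadowing), slightly enhanced near $x\sim0.1$ (antishadowing) and suppressed again at larger $x$. The effect can be parametrized in global fits~\cite{fits} or derived from a model.

In the rescaling model~\cite{CRR} the nuclear parton densities are those of a nucleon at a shifted scale. Kotikov, Shaikhatdenov and Zhang~\cite{KSZ17} carried the model to small $x$ by giving different shifts to the ``$+$'' and ``$-$'' components of the sea and gluon densities. In~\cite{KSZ18} they added rescaled valence quarks, to which they ascribed antishadowing, and found an enhancement of $F_2$ that begins at $x\sim0.06$ and grows up to the limit of their approximation, $x\sim0.1$. The model was then fitted to data up to $x=0.7$~\cite{KLZ} and, with Fermi motion, at all $x$~\cite{KL}. All these studies work at leading order (LO). They replace the solution of the Dokshitzer-Gribov-Lipatov-Altarelli-Parisi (DGLAP) equations~\cite{DGLAP} by formulas assembled from its asymptotics at $x\to0$ and $x\to1$, with no bound on the error in between, where antishadowing lies.

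The purpose of this paper is to remove that approximation. We find the sign of the valence modification at every $x$, at LO and at next-to-leading order (NLO) (Theorem~\ref{T1}), and bound its size in closed form (Theorem~\ref{T2}). We also decide whether the two singlet shifts can be made exact (Theorem~\ref{T3}). The outcome corrects the picture of~\cite{KSZ18}: for its valence shape with the Regge exponent $1/2$, valence antishadowing in lead \emph{ends} between $x=0.062$ and $0.079$. An exact form of the model that allows antishadowing at $x\sim0.1$ is given in Section~4.

It has long been understood that for a small shift the nuclear ratio crosses unity where scaling violations vanish~\cite{CRR,Jaffe}. The drift of the valence peak with the scale was studied in~\cite{LSV}, and a drift of the crossing point was found in a convolution model in~\cite{KP}. The counting of sign changes under convolution is a classical method~\cite{Karlin}. Square-root singularities of the singlet eigenvalues, which cancel in the full solution, are familiar from small-$x$ resummation~\cite{ABF}. What is proved here about the rescaling model is, to our knowledge, new.

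\section{SF $F_2$}

For an isoscalar target with $f$ flavors we have, at LO,
\be
F_2=e\,\Sigma,\qquad \Sigma=V+S,
\ee
where $e$ is the mean squared quark charge. The valence, sea and gluon densities $V$, $S$ and $g$ include a factor $x$. As usual, $C_F=4/3$, $\beta_0=11-2f/3$ and $s=\ln[\alpha_s(\mu_0^2)/\alpha_s(\mu^2)]$.

\subsection{Sea part}

The moments ${\bf f}(N)=\int dx\,x^{N-2}(\Sigma,g)^T$ evolve at LO with the matrix $\exp(2s\gamma/\beta_0)$, where
\begin{align}
\gamma_{qq}&=C_F\Bigl[\frac32+\frac1{N(N+1)}-2S_1\Bigr], &
\gamma_{qg}&=\frac{f\,(N^2+N+2)}{N(N+1)(N+2)},\nonumber\\
\gamma_{gg}&=\frac6{N(N-1)}+\frac6{(N+1)(N+2)}-6S_1+\frac{\beta_0}2, &
\gamma_{gq}&=\frac{C_F(N^2+N+2)}{(N-1)N(N+1)},
\end{align}
and $S_1=\sum_{k\geq1}[1/k-1/(N+k)]$. The eigenvalues are
\be
\lambda_\pm=\tfrac12\bigl(\gamma_{qq}+\gamma_{gg}\pm\sqrt D\bigr),\qquad
D=\Omega^2+4\gamma_{qg}\gamma_{gq},\qquad \Omega=\gamma_{gg}-\gamma_{qq},
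\ee
with $D>0$ for real $N>1$. Let $\Pi_\pm$ be the corresponding projectors. The ``$\pm$'' components are $\Pi_\pm{\bf f}$. Their expansion near $N=1$, where $\lambda_+\simeq6/(N-1)$ and $\lambda_-=-8f/27$, gives the formulas used in~\cite{KSZ17,KSZ18}.

\begin{lemma}\label{L1}
For $f=3,4$ the function $D$ has a zero of odd order with ${\rm Re}\,N>1$.
\end{lemma}

\begin{proof}
Put $N=1+i\eta$, $\xi=\eta^2>0$ and $d=(1+\xi)(4+\xi)$. Partial fractions give
\[
-\frac{{\rm Im}\,\Omega}{\eta}=\frac6\xi-\frac{22/3}{1+\xi}+\frac{32/3}{4+\xi}-\frac{8/3}{9+\xi}+\frac{10}3\sum_{j\geq4}\frac1{j^2+\xi}.
\]
The terms $j=4,5$ together exceed $(8/3)/(9+\xi)$, so we may keep only the first three terms as a lower bound. With $n=36+17\xi+14\xi^2$ and $m=16+\xi+\xi^2$,
\[
|\Omega|^2\geq\frac{4n^2}{9\,\xi d^2},\qquad
4|\gamma_{qg}\gamma_{gq}|=\frac{16f}3\,\frac{m}{d\sqrt{\xi(9+\xi)}}.
\]
Now $\sqrt{1+9/\xi}>(4+\xi)/(1+\xi)$, and
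\[
n^2-48m(1+\xi)^2=528-360\xi+385\xi^2+332\xi^3+148\xi^4>0 .
\]
Therefore, for $f\leq4$,
\be
|\Omega|^2>4|\gamma_{qg}\gamma_{gq}| \label{dom}
\ee
on the line ${\rm Re}\,N=1$. Inequality~(\ref{dom}) also holds near $N=1$, where $\Omega\simeq6/(N-1)$ and $\gamma_{qg}\gamma_{gq}$ has a simple pole. It holds for large $|N|$ with ${\rm Re}\,N\geq1$ as well, since there $\Omega\simeq-\frac{10}3\ln N$ and $\gamma_{qg}\gamma_{gq}\to0$.

Join a real point near $1$ to a large real point by a small arc, a segment of the line and a large arc. Move this path slightly to the right, keeping~(\ref{dom}). If all zeros of $D$ in ${\rm Re}\,N>1$ had even order, $\sqrt D$ would be holomorphic there and positive on the real axis. On the path it would equal $\pm\Omega\,(1+4\gamma_{qg}\gamma_{gq}/\Omega^2)^{1/2}$, with the principal root and a fixed sign. This is impossible, because $\Omega$ is positive at one end and negative at the other.
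\end{proof}

\subsection{Valence part}

We regard $V$ as a function of $y=\ln(1/x)$ that vanishes for $y\leq0$, and write $*$ for convolution in $y$. Let $dt=C_F(\alpha_s/2\pi)\,d\ln\mu^2$, so that $t=8s/(3\beta_0)$ at LO. Since quark number is conserved, the DGLAP equation through NLO reads
\be
\partial_tV(y)=LV(y)\equiv\int_0^\infty dv\,\nu(v)\,[V(y-v)-V(y)],\qquad
\nu(v)=z\,p(z)\,[1+a\chi(v)]. \label{ev}
\ee
Here $z=e^{-v}$ and $p=(1+z^2)/(1-z)$, while $a=0$ at LO and $a=\alpha_s/2\pi$ at NLO. The two-loop $\overline{\rm MS}$ kernel $P^V_{qq}-P^V_{q\bar q}$~\cite{CFP}, divided by $C_F\,p$, is
\be
\chi=K-bv+\Bigl(\frac32-\frac23\tanh v\Bigr)v^2+\frac83v\ln(1-z)+\zeta+\frac13J\tanh\frac v2, \label{chi}
\ee
where
\begin{gather*}
K=\frac{67}6-\frac{\pi^2}2-\frac{5f}9,\qquad b=\frac72-\frac f3,\qquad c=14-\frac{2f}3,\\
B=1-\sech v,\qquad \zeta=\Bigl(c-\frac43v\Bigr)B,\qquad J=\int_0^v dw\,w\tanh\frac w2 .
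\end{gather*}
The function $J$ is the one usually called $S_2(z)$. Throughout, NLO means $f=3,4$ or $5$ and $\alpha_s\leq0.44$, so that $1/a>14$. We set $\kappa=1$ at LO and $\kappa=3/4$ at NLO.

\begin{lemma}\label{L2}
The function $e^{\kappa v}\nu(v)$ is positive and nonincreasing. Moreover, $\chi>0$ for all $v$, and $\chi<8.4$ for $v\leq\ln2$.
\end{lemma}

\begin{proof}
At LO $e^v\nu=p(e^{-v})$, which decreases. At NLO we use
\[
|v\ln(1-z)|\leq\sqrt{z(1-z)}\leq\tfrac12,\qquad
\tfrac12v^2-\tfrac16\pi^2\leq J\leq\tfrac12v^2,\qquad \tanh\tfrac v2\geq1-2z,
\]
and $v^2z\leq4/e^2$. They give
\be
\chi\geq v^2-bv+\zeta+K-2.1. \label{low}
\ee
For $v\leq8$ this is positive because $\zeta\geq0$ and $K-2.1>b^2/4$. For $v>8$ it is positive because $\zeta\geq-4v/3$. For $v\leq\ln2$, the bound $B\leq v^2/2$ gives $\chi\leq K+(\frac32+6+\frac16)v^2<8.4$.

It remains to show that $E=(\frac14+\omega)(1/a+\chi)-\chi'\geq0$, where
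\[
\omega=-\frac{d\ln p}{dv}=\frac z{1-z}+\frac{2z^2}{1+z^2}.
\]
The derivatives of the last four terms of~(\ref{chi}) are bounded as follows.
\begin{itemize}
\item The $v^2$ term gives at most $\frac53v+\frac83ve^{-2v}<\frac53v+0.5$.
\item The logarithmic term gives at most $\frac83v\omega$.
\item Since $0\leq B'\leq2\omega B$, we have $\zeta'\leq-\frac43B+2\omega\max(\zeta,0)$.
\item The last term gives at most $\frac13v+\frac1{12}v(v-4)\sech^2\frac v2<\frac13v+0.1$.
\end{itemize}
Combining these with~(\ref{low}) and putting $M=K+11.9$, we obtain $E\geq\frac14E_1+\omega E_2$, where
\begin{align*}
E_1&=M+4b-2.4+v^2-(b+8)v+\bigl(c+\tfrac{16}3-\tfrac43v\bigr)B,\\
E_2&=M+v^2-\bigl(b+\tfrac83\bigr)v-|\zeta| .
\end{align*}
We have $E_2>0$ because $|\zeta|\leq|c-\frac43v|$, while $M-c>4.4>\frac14(b+\frac43)^2$ and $M+c>26>\frac14(b+4)^2$.

For $v\leq5/2$ the last term of $E_1$ is nonnegative, and the rest decreases to a value above $1.9$. For $v\geq5/2$ we have $0.8\leq B\leq1$. Then $E_1\geq C+v^2-(b+\frac{28}3)v$ with $C>37.9,\ 35.5,\ 33.0$ for $f=3,4,5$. The corresponding values of $\frac14(b+\frac{28}3)^2$ are below $35.1,\ 33.1,\ 31.2$. Thus $E_1>0$.
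\end{proof}

Because $\nu>0$, evolution to a higher scale is a convolution $V\mapsto G*V$. Here $G$ is the law of a sum of independent jumps with intensity $\nu$: a probability measure that gives positive weight to every open interval in $(0,\infty)$~\cite{Sato}. It is a weak limit of products of steps
\be
\Bigl(1-\epsilon\int\nu_n\Bigr)\delta(v)+\epsilon\,\nu_n(v),\qquad
\nu_n=e^{-\kappa v}\min(n,e^{\kappa v}\nu),\qquad \epsilon\int\nu_n<1 . \label{step}
\ee

We always take $V$ to be bounded, continuously differentiable on the whole $y$ axis, positive for $y>0$ and integrable. We call it \emph{admissible} if the positive part of
\be
u(y)=-e^{\kappa y}V'(y)
\ee
is nondecreasing. In terms of $x$, this says that $V$ rises to a single peak $x_p$, is concave in $x^\kappa$ while it rises, and does not rise again. We put $y_p=\ln(1/x_p)=\sup\{y:u(y)\leq0\}$. The form used in~\cite{KSZ18},
\be
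V\propto x^\lambda(1-x)^\beta, \label{shape}
\ee
is admissible for $0<\lambda\leq\kappa$ and $\beta>1$. Indeed, $u\propto x^{\lambda-\kappa}(1-x)^\beta[\lambda-\beta x/(1-x)]$, and for $x<x_p$ all three factors are positive and nonincreasing in $x$.

\begin{lemma}\label{L3}
An admissible $V$ stays admissible under~(\ref{ev}), and $y_p$ does not decrease. At each scale $LV<0$ on $(0,y_p]$, and $e^{\kappa y}LV$ strictly increases on $[y_p,\infty)$. The function $LV$ has exactly one positive zero $y_0=\ln(1/x_0)$, and $y_0>y_p$.
\end{lemma}

\begin{proof}
Let $k\geq0$ be nonincreasing and locally integrable, and split $u=u_+-u_-$ into its positive and negative parts. For $y\leq y_p$ we have $k*u\leq0$. For $y\geq y_p$,
\be
(k*u)(y)=\int_0^\infty dv\,k(v)\,u_+(y-v)-\int_0^{y_p}dw\,k(y-w)\,u_-(w). \label{key}
\ee
The first integral is nondecreasing in $y$, strictly so if $k>0$, and the second is nonincreasing.

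A step~(\ref{step}) replaces $u$ by a positive multiple of $u$ plus $\epsilon\,k*u$, with $k=e^{\kappa v}\nu_n$. This $k$ is nonincreasing by Lemma~\ref{L2}. The new $u$ is thus nonpositive up to $y_p$ and nondecreasing afterwards, so its positive part is nondecreasing. Both properties survive pointwise limits, which proves the first sentence.

On $(0,y_p]$ the integrand of~(\ref{ev}) is nonpositive, and it is negative for $v>y$. Next, $LV=-\bar\nu*V'$ with $\bar\nu(v)=\int_v^\infty\nu$. Hence $e^{\kappa y}LV=k*u$ with
\[
k(v)=e^{\kappa v}\bar\nu(v)=\int_0^\infty dw\,e^{-\kappa w}\,e^{\kappa(v+w)}\nu(v+w).
\]
This $k$ is positive and nonincreasing, so~(\ref{key}) gives the strict increase. A zero exists because $\int dy\,LV=0$.
\end{proof}

\section{Rescaling model}

We impose the rescaling at a scale $\mu_1$ and carry it to $\mu\geq\mu_1$ by evolution:
\be
V^A=G^A*V,\qquad R_V=V^A/V,
\ee
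where $G^A$ is the evolution kernel from $\mu_1$ to some $\mu_A>\mu_1$. Convolutions commute, so $V^A$ obeys~(\ref{ev}). At LO this is the prescription $s\to s+\ln(1+\delta_v)$ of~\cite{KSZ18,KLZ,KL}, with $\delta_v>0$. It shifts $t$ by
\be
\tau=\frac8{3\beta_0}\ln(1+\delta_v).
\ee

\begin{theorem}\label{T1}
Let $V$ be admissible at $\mu_1$. At LO and at NLO, for every $\mu\geq\mu_1$ and every shift, there is a point $x_V<x_p(\mu)$ such that
\[
R_V>1\quad\mbox{for } 0<x<x_V,\qquad R_V<1\quad\mbox{for } x_V<x<1 .
\]
The point $x_V$ strictly decreases with $\mu$. At LO it also strictly decreases with $\delta_v$, and $x_0(t+\tau)<x_V<x_0(t)$.
\end{theorem}

\begin{proof}
Let $W_\sigma$, $0\leq\sigma\leq\tau$, be the evolution that leads from $W_0=V$ at the scale $\mu$ to $W_\tau=V^A$. By Lemma~\ref{L3} each $W_\sigma$ is admissible, and its peak $y_p(\sigma)$ is nondecreasing. Put $\Delta=W_\tau-W_0=\int_0^\tau d\sigma\,LW_\sigma$. There are three regions.
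\begin{itemize}
\item For $0<y\leq y_p(0)$ every $LW_\sigma$ is negative, so $\Delta<0$.
\item For $y_p(0)\leq y\leq y_p(\tau)$, $W_\tau$ is nondecreasing and $W_0$ strictly decreases. So $\Delta$ strictly increases.
\item For $y\geq y_p(\tau)$ every $e^{\kappa y}LW_\sigma$ strictly increases, and so does $e^{\kappa y}\Delta$.
\end{itemize}
Thus $\Delta$ stays positive after its first positive zero $y_V$. Such a zero exists since $\int dy\,\Delta=0$. At a higher scale $\Delta$ becomes $G*\Delta$, which is negative on all of $(0,y_V]$. Hence $y_V$ strictly increases with $\mu$.

At LO, $LV$ also solves~(\ref{ev}), and the same argument shows that $y_0(t)$ strictly increases. At fixed $y$, therefore, $V$ grows with $t$ while $y_0(t)<y$ and falls afterwards. Since $V(y_V)$ takes equal values at $t$ and $t+\tau$, we must have $y_0(t)<y_V<y_0(t+\tau)$. After $t+\tau$ it keeps falling, so a larger $\tau$ gives a larger $y_V$.
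\end{proof}

To locate $x_V$ we compare with the shape
\be
V_*=\sqrt x\,(1-x)^3,
\ee
which combines the Regge exponent used in~\cite{KL} with the quark counting rule. At LO the function $h=LV_*/V_*$ is
\[
h(x)=\int_x^1dz\,p(z)\Bigl[\frac{V_*(x/z)}{V_*(x)}-1\Bigr]+2\ln(1-x)+x+\frac{x^2}2 .
\]
The substitution $z=w^2$ makes the integrand rational. With $r=\sqrt x$ the result is
\be
h(x)=2\ln\frac{4(1-r)}{1+r}-\frac{35+177r+201r^2+107r^3}{30\,(1+r)^3}. \label{h}
\ee
In particular, $h<-0.009$ at $r=0.28$ and $h<-0.21$ at $x=0.1$.

\begin{theorem}\label{T2}
Suppose that at $\mu_1$ the ratio $V/V_*$ is nonincreasing in $x$ on $(x_1,1)$. Then the following hold for $x>x_1$, every $\mu\geq\mu_1$ and every shift.
\begin{enumerate}
\item[(a)] At LO, $R_V\leq e^{\tau h(x)}$. In particular, $R_V<1$ for $x\geq0.0784$.
\item[(b)] At NLO, $R_V<1$ for $x\geq0.1$.
\end{enumerate}
At a scale where $V\propto V_*$ we also have, at LO,
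\be
1+\tau h(x)-\frac{\tau^2}{2V_*(x)}\leq R_V(x)\leq e^{\tau h(x)},\qquad 0<x<1. \label{two}
\ee
\end{theorem}

\begin{proof}
Since $\ln V_*$ is concave in $y$, the ratio $\varphi_y(v)=V_*(y-v)/V_*(y)$ is nondecreasing in $y$. Write $\rho=V/V_*$ for $y>0$ and $\rho=0$ otherwise. Evolution replaces $\rho(y)$ by $\int G(dv)\,\rho(y-v)\,\varphi_y(v)$, so $\rho$ stays nondecreasing for $y<\ln(1/x_1)$. In that range every evolved density $W$ therefore obeys $W(y-v)/W(y)\leq\varphi_y(v)$, and
\be
\partial_t\ln W\leq\int_0^\infty dv\,\nu(v)\,[\varphi_y(v)-1]. \label{cmp}
\ee
The right-hand side is nonincreasing in $x$. At LO it equals $h(x)$, and integration over the shift gives (a).

For (b) it is enough to show that the right-hand side is negative at $x=0.1$. There $\varphi_y(v)<1$ for $v\geq\ln2$, because $V_*(0.2)<V_*(0.1)$ and the peak of $V_*$ is at $1/7$. Concavity gives $\varphi_y(v)\leq e^{v/6}\leq1+0.19v$ for $v\leq\ln2$. Also $zp(z)\leq2/v$. By Lemma~\ref{L2} the right-hand side of~(\ref{cmp}) is then at most
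\[
h(0.1)+\frac{8.4}{14}\int_0^{\ln2}dv\,\frac2v\,(0.19\,v)<-0.21+0.16<0 .
\]

For the lower bound in~(\ref{two}), Taylor's formula in $t$ gives
\[
G^A*V_*=V_*+\tau LV_*+\int_0^\tau d\sigma\,(\tau-\sigma)\,G_\sigma*\bar\nu*\bar\nu*V_*'' ,
\]
where $G_\sigma$ is the kernel for the shift $\sigma$. Here $\int\bar\nu=\pi^2/3-5/4<2.04$, and
\[
V_*''(y)=-\tfrac14\sqrt x\,(1-x)\,(26x-1-49x^2)\geq-\frac14\cdot\frac2{3\sqrt3}\cdot\frac{120}{49}>-0.236 .
\]
Since $2.04^2\cdot0.236<1$, the remainder is at least $-\tau^2/2$.
\end{proof}

The hypothesis holds with $x_1=0$ for any positive sum of terms~(\ref{shape}) with $\lambda\leq1/2$ and $\beta\geq3$. With $x_1=0.1$ it holds whenever $\beta\geq3$ and $\lambda-\frac12\leq(\beta-3)/9$.

We turn to the singlet. The prescription $s\to s+\ln(1+\delta_\pm)$ for the ``$\pm$'' components is applied to $(S,g)$ in~\cite{KSZ17,KSZ18} and to $(\Sigma,g)$ in~\cite{KL}. In either case its exact form is
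\be
{\bf f}^A(N)=\phi(N)\bigl[e^{t_+\lambda_+}\Pi_++e^{t_-\lambda_-}\Pi_-\bigr]{\bf f}(N),\qquad
t_\pm=\frac2{\beta_0}\ln(1+\delta_\pm). \label{pm}
\ee
Without Fermi motion $\phi=1$. With the smearing of~\cite{KL}, $\phi$ is an entire function that does not vanish identically.

\begin{theorem}\label{T3}
Let $f=3$ or $4$. Let ${\bf f}\not\equiv0$ be the moments of two densities on $0<x<1$, absolutely convergent for all $N>1$, as is the case for the flat small-$x$ inputs of~\cite{KSZ17,KSZ18,KL}. If two nonnegative densities on $0<x<\infty$ have the moments~(\ref{pm}) on some interval of real $N>1$, then $\delta_+=\delta_-$.
\end{theorem}

\begin{proof}
The right-hand side of~(\ref{pm}) is analytic at every real $N>1$, since $D>0$ there. For a nonnegative function, the real point on the boundary of the half-plane of convergence of its Laplace transform is a singular point (\cite{Widder}, Ch.~II, Theorem~5b). Apply this to the parts $x<1$ and $x>1$ of each nuclear moment. It follows that the moments converge for all $N>1$, so ${\bf f}^A$ is holomorphic in ${\rm Re}\,N>1$.

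Continue~(\ref{pm}) from the real axis around the zero found in Lemma~\ref{L1}, and back. This interchanges $\lambda_+$ with $\lambda_-$ and $\Pi_+$ with $\Pi_-$, while ${\bf f}$, $\phi$ and ${\bf f}^A$ are unchanged. Subtracting the two expressions and applying $\Pi_\pm$ gives
\[
\phi\,\bigl(e^{t_+\lambda_\pm}-e^{t_-\lambda_\pm}\bigr)\,\Pi_\pm{\bf f}=0
\]
on a real interval. If $t_+\neq t_-$, the scalar factors vanish only at isolated points. Then $\Pi_+{\bf f}=\Pi_-{\bf f}=0$ on the interval, so ${\bf f}\equiv0$, a contradiction.
\end{proof}

\section{Results}

For lead, Ref.~\cite{KSZ18} takes $\delta_v=0.14$, which gives $\tau=0.0419$ for $f=4$. Table~\ref{tab} lists the values of the elementary expressions~(\ref{h}) and~(\ref{two}). The upper bounds hold at all higher scales, and for every input that satisfies Theorem~\ref{T2} with $x_1=0$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|cccccccc}
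$x$ & 0.01 & 0.04 & 0.0625 & 0.0784 & 0.1 & 0.16 & 0.25 & 0.49\\ \hline
$h$ & 0.998 & 0.432 & 0.155 & $-0.010$ & $-0.210$ & $-0.681$ & $-1.273$ & $-2.692$\\
$R_V\geq$ & 1.032 & 1.013 & 1.002 & 0.995 & 0.987 & 0.967 & 0.942 & 0.877\\
$R_V\leq$ & 1.043 & 1.019 & 1.007 & 0.9996 & 0.992 & 0.972 & 0.949 & 0.894
\end{tabular}
\caption{LO bounds on the valence ratio in lead for $V\propto\sqrt x(1-x)^3$, rounded outwards.}
\label{tab}
\end{table}

By Theorem~\ref{T1} there is only one crossing, so for this shape
\be
0.0625<x_V<0.0784,\qquad 0.987\leq R_V(0.1)\leq0.992 .
\ee
For the same exponent $\lambda=1/2$, the formula of~\cite{KSZ18} gives the $x$-independent factor $e^{\tau h(0)}=1.07$. If the power of $1-x$ is rescaled too, it gives $1.06$ at $x=0.1$. That formula is exact as $x\to0$, but at $x=0.1$ it has the wrong sign of $R_V-1$.

The consequence for $F_2$ needs no model of the sea. With $w=V/(V+S)$ and $R_S=S^A/S$, the LO ratio of the nuclear and deuteron SFs is $R^{AD}_{F2}=wR_V+(1-w)R_S$. Under the hypothesis of Theorem~\ref{T2},
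\be
R^{AD}_{F2}-1\leq w\,\bigl(e^{\tau h(x)}-1\bigr)+(1-w)\,(R_S-1). \label{F2}
\ee
The E772 experiment found no nuclear enhancement of antiquarks~\cite{E772}. If $R_S\leq1$, Eq.~(\ref{F2}) excludes antishadowing of $F_2$ at all $x\geq0.0784$, for any $\delta_v$. In lead it limits the effect to $1.9\%$ for $x\geq0.04$. Antishadowing at $x\sim0.1$ must then come from the sea.

The sea cannot be treated exactly by two different shifts of its eigencomponents. The lead values are $(\delta_+,\delta_-)=(-0.346,-0.779)$ in~\cite{KSZ18} and $(-0.104,-0.032)$ in the Pb/D fit of~\cite{KL}. By Theorem~\ref{T3}, neither pair defines nonnegative densities through~(\ref{pm}). The expressions of those papers may still serve as fit formulas.

Three independent shifts can be retained if they are attached to the inputs in place of the eigencomponents. Let $U(t)$ be the LO singlet evolution from $\mu_1$, where $t=0$, and let $V,S,g$ now denote the inputs at $\mu_1$. For positive $\tau,\tau_S,\tau_g$ and $t\geq\max(\tau_S,\tau_g)$, define
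\be
\binom{\Sigma^A}{g^A}=U(t+\tau)\binom V0+U(t-\tau_S)\binom S0+U(t-\tau_g)\binom0g , \label{new}
\ee
with $V^A$ as before.

\begin{proposition}
The densities~(\ref{new}) obey the DGLAP equations, have nonnegative valence, sea and gluon parts, and satisfy the momentum and baryon number sum rules. Let $V\propto V_*$, $S\propto(1-x)^5$ and $g\propto(1-x)^4$. For any closed interval $I\subset(0,1)$, the scale and the shifts can be chosen so that $R^{AD}_{F2}>1$ on $I$, while $R^{AD}_{F2}<1$ on an interval to the left of $I$ and on an interval to its right.
\end{proposition}

\begin{proof}
Each term of~(\ref{new}) is a forward solution and conserves its own momentum. The valence number is that of $V$. The off-diagonal LO kernels are positive, so $U\geq0$ and $U_{qq}$ is at least the valence kernel. This gives positivity, including $\Sigma^A\geq V^A$.

Take $(t,\tau,\tau_S,\tau_g)=\epsilon\,(1,c_v,1,c_g)$ with $c_v>0$ and $0<c_g\leq1$. Uniformly on compact subsets of $(0,1)$,
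\[
\Sigma^A-\Sigma=\epsilon\,\bigl[c_v\,hV-LS-c_g\Gamma\bigr]+o(\epsilon),\qquad
\Gamma=\frac f{C_F}\int_x^1dz\,[z^2+(1-z)^2]\,g(x/z).
\]
Since $S$ decreases with $x$, we have $-LS>0$. The bracket is therefore positive on $I$ for small $c_v$ and $c_g$. As $x\to0$, $hV$ and $LS$ vanish while $\Gamma$ tends to a positive constant. As $x\to1$, $hV\simeq2V\ln(1-x)$ dominates $LS=O((1-x)^5\ln(1-x))$. So the bracket is negative near both ends, and a small $\epsilon$ completes the proof.
\end{proof}

In~(\ref{new}) shadowing comes from reduced gluon splitting, antishadowing at $x\sim0.1$ from reduced radiation by sea quarks, and the EMC depletion from increased radiation by valence quarks. The Proposition shows that this pattern is possible with exact evolution. It is not a fit, and by~(\ref{F2}) the model needs an enhanced sea, which would have to be confronted with Drell-Yan data. Theorems~\ref{T1} and~\ref{T2} concern rescaling alone. Nuclear binding and Fermi motion are additional effects and can move the crossing point.

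\end{document}
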